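# Exact phase coexistence of mixed bubbles in a one-dimensional Bose-Bose mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mixed bubbles occur in the exact many-body ground state of a one-dimensional Bose-Bose mixture with contact interactions. At fixed, sufficiently weak coupling, the infinite system has a true first-order transition between a nearly pure phase and a mixed phase. The energy density is exactly affine between the two phases, and the composition on a ring stays bimodal on arbitrarily long scales. The result holds for all masses and all ratios of the intraspecies couplings, unless the species agree in both. The proof does not assume the Bogoliubov approximation or an extended Gross-Pitaevskii equation.

---

In mean-field theory, two repulsive Bose gases either mix completely or separate into pure components, according to the sign of $\delta g=g_{12}-\sqrt{g_{11}g_{22}}$. Naidon and Petrov [1] added the Bogoliubov vacuum energy, given in one dimension in Ref. [2], and applied a tangent construction. They predicted a window of $\delta g$ in which a mixed phase coexists with a pure one. Stürmer, Nilsson Tengstrand and Reimann [3] found these *mixed bubbles* numerically on a ring, using an extended Gross-Pitaevskii equation with equal masses and one value of the asymmetry. Mean-field analogues have since been proposed for periodic potentials [4] and spin-1 mixtures [5].

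All of this evidence rests on approximate energy functionals. Bogoliubov theory has been justified in finite mean-field systems [6,7], including mixtures [8], and for the energy density of three-dimensional mixtures with soft potentials [9]. An energy expansion cannot establish coexistence, however, because a strictly convex equation of state can be arbitrarily close to one with a flat piece. First-order transitions in the continuum have been proved for long-range Kac interactions, with classical [10] or Boltzmann [11] statistics. We know of no corresponding result for mixed bubbles.

In this Letter we prove coexistence at fixed coupling. We show that cutting the gas gains only a bounded energy, while an interface between the phases costs much more. Boundary-energy estimates were used to prove ground-state segregation in the Falicov-Kimball model [12]. Here they are obtained by joining an interacting Bose gas to its own mirror image.

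*Model.* Set $\hbar=m_1m_2=1$, $g=\sqrt{g_{11}g_{22}}$, $\alpha=\sqrt{g_{22}/g_{11}}$, $a_1=\alpha^{-1/2}$ and $a_2=\alpha^{1/2}$. Choose the unit of length so that $\mu_1=a_1$, and write

$$\delta g=g^2d,\qquad \mu_2=a_2(1+gh).$$

The density is then of order $1/g$, and weak coupling means small $g$. Let $n_\sigma=\psi_\sigma^\dagger\psi_\sigma$ and $\rho=a_1n_1+a_2n_2$. On an interval $I$, the full grand-canonical Hamiltonian plus the constant $|I|/2g$ is $K_I=T_I+U_I+R_I$, where

$$
\begin{aligned}
T_I&=\sum_\sigma\frac1{2m_\sigma}\int_I\partial\psi_\sigma^\dagger\,\partial\psi_\sigma ,\qquad
U_I=\frac g2\int_I :\!(\rho-1/g)^2\!:\,,\\
R_I&=g^2d\int_I :\!n_1n_2\!:-\,gh\,a_2N_{2,I}.
\end{aligned}\tag{1}
$$

We read Eq. (1) as a quadratic form with free (Neumann) ends, so energies add over adjacent intervals. We put $S_I=\int_I\rho$ and call $\hat x_I=ga_2N_{2,I}/|I|$ the composition of $I$. Intervals have integer length, and $h$ lies in a fixed bounded set. Constants $C$ may depend on this set and on $m_\sigma,\alpha,d$, but never on $g$ or on a length unless indicated.

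The ground-state energy $E(\ell)$ of $K_{[0,\ell]}$ is superadditive. Hence the exact grand potential density is

$$\Omega(h)=\lim_{\ell\to\infty}E(\ell)/\ell=\sup_\ell E(\ell)/\ell .$$

It is concave in $h$. We use the standard equivalence of ensembles [13]: the canonical energy density $e(n_1,n_2)$ exists, is convex and continuous, and is the same for Neumann and periodic boundaries, with $\Omega=\min_n(e-\mu\cdot n)+1/2g$.

*Bubble window.* For $x\in[0,1]$, define

$$w(x)=d\,x(1-x)+E_{\rm B}(x),\qquad E_{\rm B}(x)=\frac1\pi\int_0^\infty f(k,x)\,dk,\tag{2}$$

$$f=\tfrac12(\omega_++\omega_--t_1-t_2-s_1-s_2).$$

Here $t_\sigma=k^2/2m_\sigma$, $s_1=a_1(1-x)$ and $s_2=a_2x$. The $\omega_\pm^2$ are the eigenvalues of $t_\sigma^2\delta_{\sigma\tau}+2\sqrt{s_\sigma t_\sigma s_\tau t_\tau}$. This is the function studied in Ref. [1]. Its shape can be determined for all masses at once.

The matrix is diagonal plus rank one, so

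$$f=\frac12\int\frac{d\xi}{2\pi}\,[\ln(1+G)-G],\qquad G=(1-x)G_1+xG_2,\qquad G_\sigma=\frac{2a_\sigma t_\sigma}{\xi^2+t_\sigma^2}.\tag{3}$$

The ratio $G_2/G_1$ is bounded above and below, which allows differentiation on all of $[0,1]$. In particular $E_{\rm B}''\le0$ and

$$E_{\rm B}''''=-3\int\frac{dk\,d\xi}{(2\pi)^2}\left(\frac{G_2-G_1}{1+G}\right)^4 .$$

We exclude the case $m_1=m_2$, $\alpha=1$. Then $G_1\not\equiv G_2$, and $w''$ is strictly concave. Define

$$d_{\min}=\tfrac12\min\{E_{\rm B}''(0),E_{\rm B}''(1)\},\qquad
d_{\max}=\sup_{0<x<1}\frac{(1-x)E_{\rm B}(0)+xE_{\rm B}(1)-E_{\rm B}(x)}{x(1-x)}.\tag{4}$$

The quotient is a weighted average of $E_{\rm B}''/2$. Therefore $d_{\min}<d_{\max}<0$.

For $d_{\min}<d<d_{\max}$, the function $w$ is not convex, so $w-h_*x$ has several minimizers for some $h_*$. At most one of them is interior, since between two interior minimizers we would have $w''>0$. The points $0$ and $1$ cannot both be minimizers, since that requires $d\ge d_{\max}$. Thus there are exactly two minimizers $x_-<x_+$, **one pure and one mixed**.

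*Phase coexistence.* Our main result concerns the Hamiltonian (1) itself.

**Theorem.** *Let $d_{\min}<d<d_{\max}$, take $h_*,x_\pm$ as above, and let $0<\eta<(x_+-x_-)/4$. There are $g_0>0$ and an integer $b$ such that, for every fixed $0<g<g_0$:*

*(a) $\Omega$ has a kink at some $h_c$ with $|h_c-h_*|\le\eta$. Its one-sided derivatives satisfy $|-\Omega'(h_c\pm)-x_\pm|\le\eta$.*

*(b) The energy density $e$ is exactly affine on a segment whose endpoints $n^\pm$ satisfy*

$$ga_2n_2^\pm=-\Omega'(h_c\pm),\qquad g(a_1n_1^\pm+a_2n_2^\pm)=1+O(\sqrt g).$$

*(c) Consider ground states on rings of length $L\to\infty$, with densities tending to a point of this segment. For every $\ell\ge b$, however large, the composition of an arc of length $\ell$ is within $\eta$ of $x_-$ or $x_+$ with probability at least $1-\eta$, once $L$ is large enough.*

*The window is asymptotically sharp. For $d>d_{\max}$ the same statements hold with $x_-=0$ and $x_+=1$. For $d\le d_{\min}$ any jump of $\Omega'$ tends to zero with $g$.*

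The two values in (c) occur with the lever-rule probabilities, up to $O(\eta)$. For densities in the middle of the segment, the variance of the composition therefore does not decay as $\ell\to\infty$. The ground state is phase separated.

For equal masses and $\alpha>1$, we have $E_{\rm B}=-2c^3/3\pi$ with $c^2=a_1(1-x)+a_2x$. Then $w$ is a quartic in $c$ with no linear term. The tangent construction gives $x_-=0$ and

$$d_{\min}=-\frac{(\alpha-1)^2}{4\pi\alpha^{3/4}},\qquad \frac d{d_{\min}}=\frac{4(s+2)}{3(s+1)^2},\qquad s^2=1+(\alpha-1)x_+ .\tag{5}$$

Setting $x_+=0$ and $x_+=1$ recovers the thresholds of Ref. [1].

A sample with $\nu=N_1/N_2$ starts to separate only when $x_+$ exceeds its own composition $\alpha/(\alpha+\nu)$. The criticality parameter of Ref. [3] is $d(\alpha+1/\alpha)^{-1/4}$. For $\alpha=2.7$ and $\nu=4$, Eq. (5) places the onset at $-0.069$, compared with the window edge $-0.082$ and the numerical onset $-0.0651$ of Ref. [3]. This suggests that the shift seen there comes mostly from the fixed composition.

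*Cost of an interface.* The theorem follows from three lemmas, proved in the Supplemental Material. Put

$$\Omega_0(h)=\min_{0\le x\le1}[w(x)-hx],\qquad \Delta_h(x)=w(x)-hx-\Omega_0(h).$$

**Lemma 1 (finite box).** *Let $|I|=b$ be fixed. There are numbers $r_b=o(b)$ such that the following hold.*

*(i) For small $g$, $\;K_I\ge\frac12T_I+\frac12\big(\sqrt{S_I}-\sqrt{b/g}\big)^2-C_b$.*

*(ii) Let $g\to0$ and $h\to h_0$ along unit vectors with definite particle numbers and bounded $\langle K_I\rangle$. Along a subsequence, $\hat x_I\to x\in[0,1]$ and*

$$\liminf\langle K_I\rangle\ge b\,[w(x)-h_0x]-r_b.$$

*Moreover, $ga_2\langle\int_I\kappa n_2\rangle\to x$ for any uniformly bounded weights $\kappa$ with $\int_I\kappa=1$.*

*(iii) As $g\to0$ and $h\to h_0$, $\;\limsup E(b)\le b\,\Omega_0(h_0)+r_b$.*

**Lemma 2 (boundary energy).** *There is $D>0$, independent of $\ell$ and of small $g$, such that $\Omega\ell-D\le E(\ell)\le\Omega\ell$.*

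Letting first $g\to0$ and then $b\to\infty$ in these two lemmas gives

$$\Omega(h)\to\Omega_0(h)\quad\text{uniformly in }h.\tag{6}$$

Call $\bar x\ge0$ *$\delta$-forbidden* if $\Delta_h(x)\ge\delta$ for all $x\in[0,1]$ with $|x-\bar x|\le\delta$.

**Lemma 3 (interface).** *Given $\delta,\Lambda>0$, there are $b$ and $g_0$ such that, for $g<g_0$ and all $\ell\ge b$,*

$$K_{[0,\ell]}\ge\Omega\ell-2D+\Lambda\,\mathbf 1\big[\hat x_{[0,\ell]}\text{ is }\delta\text{-forbidden}\big].\tag{7}$$

The error in Eq. (7) does not grow with $\ell$. This is what makes the coexistence exact.

*Proof of the theorem.* Choose $\delta\le\eta/2$ so small that $\Delta_{h_*}(x)<3\delta$ forces $x$ to be within $\eta/2$ of $x_-$ or $x_+$. For $|h-h_*|\le\delta$, every composition that is not $\delta$-forbidden is then within $\eta$ of $x_-$ or $x_+$. Apply Lemma 3 with $\Lambda=3D/\eta$.

Since $E(\ell)\le\Omega\ell$, the composition $x_\ell$ of a ground state on $[0,\ell]$ is not forbidden. Using this state as a trial state at $h'$ gives

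$$E_{h'}(\ell)\le E_h(\ell)-(h'-h)\,\ell x_\ell .$$

Hence $x_\ell\to-\Omega'(h)$ wherever the derivative exists. On $|h-h_*|\le\delta$, the nondecreasing function $-\Omega'$ therefore takes values only within $\eta$ of $x_\pm$. By Eq. (6) and concavity, it starts below $x_-+o(1)$ and ends above $x_+-o(1)$. It must jump, which proves (a).

Take limits of ground-state densities as $\ell\to\infty$ and then $h\to h_c\pm$. They give two minimizers $n^\pm$ of the convex function $e-\mu\cdot n$ at $h_c$, so this function is constant between them. Summing Lemma 1(i) over unit cells shows that $gS_{[0,\ell]}/\ell=1+O(\sqrt g)$. This proves (b).

The ring ground state is unique by positivity, and hence translation invariant. For densities on the segment, its grand-canonical energy at $h_c$ is $\Omega L+o(L)$. Each arc thus has mean energy $\Omega\ell+o(1)$. By Eq. (7), a forbidden composition has probability at most $2D/\Lambda+o(1)$, which proves (c).

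For the lever rule, note that

$$\hat x\le2+\frac{2g}{\ell}\sum_{\rm cells}\big(\sqrt{S_{\rm cell}}-g^{-1/2}\big)^2 .$$

The last term has mean $O(g)$, so forbidden compositions contribute only $O(\eta+g)$ to $\langle\hat x\rangle$.

The argument used only that there are exactly two minimizers, so it also covers $d>d_{\max}$. For $d\le d_{\min}$, $w$ is strictly convex and $\Omega_0$ is continuously differentiable. Equation (6) and concavity then give uniform convergence of the one-sided derivatives. ∎

In conclusion, the miscible-immiscible transition of a weakly interacting one-dimensional mixture passes through a mixed-bubble regime whenever the species differ in mass or in intraspecies coupling. This includes strongly mass-imbalanced mixtures such as Yb-Li. The result has limits: $g_0$ is not explicit, the pure phase is shown to be pure only to within $\eta$, and we do not count the domains on a finite ring. A many-body derivation of the weak-link behavior found in Ref. [3] remains open.

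---

# Supplemental Material

## Energy in a finite box

We prove Lemma 1 on $I=[0,b]$, omitting the index $I$. Let $u_p$ be the normalized Neumann modes, with momenta $k_p=\pi p/b$ and annihilators $c_{\sigma p}$. Work at fixed particle numbers, with $N=N_1+N_2$. Particle $i$ has position $y_i$, kinetic energy $T_i$ and species weight $a_i$. The number $N_+$ of particles in modes $p\ge1$ obeys $N_+\le C_bT$.

*Removing high momenta.* Write $\delta(y-y')=\sum_{p\le M}u_p(y)u_p(y')+\delta_>(y,y')$ and $\rho_p=\sum_ia_iu_p(y_i)$. Then

$$U=\frac g{2b}\Big(S-\frac bg\Big)^2+\frac g2\sum_{p=1}^M\rho_p^2-\frac g2\sum_{p=0}^M\sum_ia_i^2u_p(y_i)^2+W,\tag{S1}$$

where $W=\frac g2\sum_{i\ne j}a_ia_j\delta_>(y_i,y_j)$. We claim that, if $gN\le A$,

$$\pm W\le C_{b,A}M^{-1/2}(T+1).\tag{S2}$$

We have $\delta_>=\partial_yF$ with $F=\sum_{p>M}(\int_0^yu_p)\,u_p(y')$. This function vanishes at $y=0,b$ and satisfies $\sup_y\|F(y,\cdot)\|_2\le C_b(M+1)^{-1/2}$. Integration by parts and the Sobolev inequality in $y'$ give, for two-body functions,

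$$|\langle\Psi,\delta_>\Psi\rangle|\le C_b(M+1)^{-1/2}\|\Psi\|_{H^1}\|\partial_y\Psi\|_2 .\tag{S3}$$

Let $\Pi$ project on the constant two-body function. Then $\Pi\delta_>\Pi=0$. By Eq. (S3) and the Poincaré inequality,

$$\pm(1-\Pi)\delta_>(1-\Pi)\le C_bM^{-1/2}(T_i+T_j).$$

Summed over pairs, this contributes at most $C_bAM^{-1/2}T$ to $W$.

The off-diagonal terms sum to $\frac12\sum_{p>M}(B_p^2+B_p^{\dagger2})$, where $B_p=\sqrt{g/b}\sum_\sigma a_\sigma c_{\sigma0}^\dagger c_{\sigma p}$. With $\nu_p=\sum_\sigma\langle c_{\sigma p}^\dagger c_{\sigma p}\rangle$,

$$|\langle B_p^2\rangle|\le\|B_p^\dagger\Psi\|\,\|B_p\Psi\|\le CA(\nu_p+\sqrt{\nu_p}).$$

Since $\sum_pp^2\nu_p\le C_b\langle T\rangle$, the Cauchy-Schwarz inequality completes the proof of Eq. (S2).

Equation (S3) with $M=0$ also gives $\pm(\delta-1/b)\le C_b[\sqrt g+(T_i+T_j)/\sqrt g]$. Hence, for $gN\le A$,

$$R=g^2dN_1N_2/b-gh\,a_2N_2+O(\sqrt g)(T+1).\tag{S4}$$

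*Proof of (i).* For $gN\le A$, use Eqs. (S1), (S2) and (S4) with a fixed large $M$. The first term of Eq. (S1) is at least $\frac12(\sqrt S-\sqrt{b/g})^2$, and the third is bounded. This gives the claim.

For $gN>A$, put $V=\frac g2\int:\!\rho^2\!:\;\ge0$. For small $g$ we have $K\ge T+V/2-CS$. Lower the coupling in $V$ from $g$ to $A/N$ and apply the same decomposition. This yields

$$K\ge\frac T2+\Big(\frac{A\min_\sigma a_\sigma}{4b}-C\Big)S-C_{b,A}.$$

Fix $A$ so large that the bracket is at least $1$ and $A\min_\sigma a_\sigma\ge b$. Then $S\ge(\sqrt S-\sqrt{b/g})^2$, and (i) follows.

*Proof of (ii).* By (i), $\langle T\rangle$ is bounded and $gS/b\to1$. Along a subsequence, $\hat x\to x\in[0,1]$ and $ga_\sigma^2N_\sigma/b\to s_\sigma$. For any bounded function $\kappa$,

$$\Big\langle\int\kappa n_\sigma\Big\rangle=\frac{N_\sigma}b\int\kappa+O\Big(\sqrt{N\langle N_+\rangle}+\langle N_+\rangle\Big).$$

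This proves the statement about weights. It also shows that the expectation of the third term of Eq. (S1) tends to $-(M+1)(s_1+s_2)/2$.

As in Ref. [7], forget the zero-mode occupations and regard the states as vectors $\Phi_g$ in the Fock space of the modes $p\ge1$. There $T$ has compact resolvent, so a subsequence converges in norm to a unit vector $\Phi$. In this representation,

$$\sqrt g\,\rho_p=\sum_\sigma a_\sigma\sqrt{g/b}\,\Big[\sqrt{(N_\sigma-N_{\sigma,+})_+}\;c_{\sigma p}+\text{h.c.}\Big]+\sqrt g\,\mathcal R_p,$$

where $\mathcal R_p$ is the second quantization of a bounded one-body operator on the excited modes. On vectors with finitely many excitations, this operator converges to

$$Q_p=\sum_\sigma\sqrt{s_\sigma}\,(c_{\sigma p}+c_{\sigma p}^\dagger).$$

This remains true if one $N_\sigma$ stays bounded.

The vectors $\sqrt g\,\rho_p\Phi_g$ are bounded by Eq. (S1), so they converge weakly to $Q_p\Phi$. Lower semicontinuity gives

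$$\liminf\langle K\rangle\ge\Big\langle\Phi,\Big[T+\tfrac12\sum_{p=1}^MQ_p^2\Big]\Phi\Big\rangle-\frac{M+1}2(s_1+s_2)+b[d\,x(1-x)-h_0x]-O(M^{-1/2}).$$

Each mode is a pair of coupled oscillators with frequencies $\omega_\pm$, and $f(0,x)=-(s_1+s_2)/2$. The first two terms are therefore at least $\sum_{p=0}^Mf(k_p,x)$. Now let $M\to\infty$.

The function $f$ is continuous, and Eq. (3) gives $|f|\le C/(1+k^2)$. Hence $\sum_{p\ge0}f(k_p,x)=bE_{\rm B}(x)+o(b)$ uniformly in $x$, which proves (ii).

*Proof of (iii).* Let $x$ minimize $w(x)-h_0x$. Put the zero modes in coherent states with densities $s_\sigma/(ga_\sigma^2)$. Put the modes $1\le p\le M$ in the ground states of the oscillators above, and leave the others empty. Expanding Eq. (1) around the coherent field, the terms of $U$ beyond second order are $O(\sqrt g)$. The energy tends to

$$\sum_{p=1}^Mf(k_p,x)+b[d\,x(1-x)-h_0x].$$

Let $M\to\infty$ and absorb the bounded term $f(0,x)$ into $r_b$. ∎

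## Boundary energy

We prove Lemma 2. The main step is a doubling inequality. For every finite-energy state $\Gamma$ on $[0,\ell]$ with $\ell\ge2$,

$$E(2\ell)\le2\langle K_{[0,\ell]}\rangle_\Gamma+C\mathcal E,\qquad \mathcal E=\langle K_{[0,2]}\rangle_\Gamma+C_0,\tag{S5}$$

where $C_0$ is a constant large enough that $\mathcal E\ge1$. The construction uses coherent states as in Ref. [14] and Fock-space localization [15].

Let $O=[0,1]$ and $J=[1,2]$. By Lemma 1(i), the expectations of $T$ and of $(\sqrt S-g^{-1/2})^2$ on each of these cells are at most $C\mathcal E$. On any cell,

$$\pm R\le Cg(V+S)\le Cg(U+2S).\tag{S6}$$

It follows that $\langle U_J\rangle\le C\mathcal E$ as well.

*Measuring the field.* Measure the two zero modes $c_{\sigma0}=\int_O\psi_\sigma$ in the coherent-state basis, and discard $O$. This gives an outcome $z\in\mathbb C^2$ and a conditional state $\Gamma_z$ on $[1,\ell]$. The average of $\Gamma_z$ is the restriction of $\Gamma$. We denote averages over $z$ by a bar, and set

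$$\|z\|^2=\sum_\sigma a_\sigma|z_\sigma|^2,\qquad \varphi=\frac z{\sqrt g\,\|z\|},\qquad \theta_\sigma=\psi_\sigma-\varphi_\sigma .$$

For $y\in J$, the coherent-state resolution of the identity gives

$$\overline{\langle(\psi_\sigma(y)-z_\sigma)^\dagger(\psi_\sigma(y)-z_\sigma)\rangle_z}=\langle(\psi_\sigma(y)-c_{\sigma0})^\dagger(\psi_\sigma(y)-c_{\sigma0})\rangle_\Gamma+1\le C\mathcal E .$$

The last step writes $\psi_\sigma(y)-c_{\sigma0}$ as an integral of $\partial\psi_\sigma$ over $[0,2]$ with a bounded weight.

Given the zero-mode occupations $j_\sigma$, the $|z_\sigma|^2$ are independent gamma variables with mean and variance $j_\sigma+1$. Thus $\|z\|$ differs from $[\sum_\sigma a_\sigma(j_\sigma+1)]^{1/2}$ by $O(1)$ in mean square. That square root differs from $\sqrt{S_O}$ by at most $C\sqrt{1+N_+}$. Hence

$$\overline{\|z-\varphi\|^2}=\overline{(\|z\|-g^{-1/2})^2}\le C\mathcal E.$$

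Combining these bounds,

$$Y:=1+\langle T_J\rangle_z+\sum_\sigma\int_J\langle\theta_\sigma^\dagger\theta_\sigma\rangle_z\qquad\text{satisfies}\qquad\overline Y\le C\mathcal E.\tag{S7}$$

*Interpolating to a coherent state.* Fix a smooth $0\le\chi\le1$ on $[1,\ell]$, with $\chi(1)=0$ and $\chi=1$ on $[2,\ell]$. On $J$, mix $\theta_\sigma$ with an auxiliary vacuum field at a beam splitter of transmission amplitude $\chi(y)$, and discard the second output. This defines a state $\Gamma_z'$. Its normal-ordered correlations are those of $\Gamma_z$ with $\psi$ replaced by $\varphi+\chi\theta$.

Put $B=\sum_\sigma a_\sigma\varphi_\sigma^*\theta_\sigma$ and $q=\sum_\sigma a_\sigma\theta_\sigma^\dagger\theta_\sigma$. Since $\|\varphi\|^2=1/g$, the new value of $\langle U_J\rangle$ is

$$U[\chi]=\frac g2\int_J\Big\langle\chi^2(B^2+B^{\dagger2}+2B^\dagger B)+2\chi^3:\!(B+B^\dagger)q\!:+\,\chi^4:\!q^2\!:\Big\rangle_z .\tag{S8}$$

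Let $Z=g\int_J\langle:\!q^2\!:\rangle_z\ge0$. The coefficients of $\sqrt g\,B$ are bounded. The $B^\dagger B$ term is therefore at most $CY$, and by Cauchy-Schwarz the cubic term is at most $C\sqrt{YZ}$ in absolute value.

For the pairing term, purify $\Gamma_z$ to a vector $\Psi$ and set $\Xi(y,y')=\langle\theta_\sigma(y)\theta_\tau(y')\rangle_z$. For normalized $v\in L^2(J)$, the commutation relations give $\|\theta_\sigma^\dagger(v)\Psi\|^2\le Y$. Consequently

$$\|\Xi(\cdot,y')\|_2\le\sqrt Y\,\|\theta_\tau(y')\Psi\|,$$

and the same bound holds with $\partial_{y'}$ applied to $\Xi$ and $\theta_\tau$. The Sobolev inequality in $y'$ then gives $\int_J|\Xi(y,y)|\,dy\le CY$. Altogether,

$$\Big|U[\chi]-\frac g2\int_J\chi^4\langle:\!q^2\!:\rangle_z\Big|\le C(Y+\sqrt{YZ}).\tag{S9}$$

This estimate also holds for $\chi\equiv1$. In that case it gives $Z\le4\langle U_J\rangle_z+CY$, so $\overline Z\le C\mathcal E$.

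For our cutoff, Eq. (S9) gives $U[\chi]\le C(Y+Z)$. The new kinetic energy on $J$ is at most $CY$, and the new value of $\langle S_J\rangle$ is at most $2/g+CY$. With Eq. (S6), the energy of $\Gamma_z'$ on $J$ is at most $C(Y+Z)$, whose average is at most $C\mathcal E$. The energy on $[2,\ell]$ is unchanged.

*Joining the mirror image.* Form the tensor product of $\Gamma_z'$ on $[1,\ell]$, its mirror image on $[-\ell,-1]$, and the coherent state $\varphi$ on $[-1,1]$.

For a purification $\Psi$ of this product, the map $y\mapsto\psi_\sigma(y)\Psi$ is $H^1$ on each of the three pieces. It equals $\varphi_\sigma\Psi$ on both sides of $y=\pm1$. It is therefore $H^1$ on $[-\ell,\ell]$, so the state has finite kinetic energy, with no contribution from the joints.

The middle piece has energy at most $C$. Choosing an outcome $z$ whose total energy does not exceed the average proves Eq. (S5).

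*Conclusion of the proof.* Lemma 1(i) and a coherent trial state give $|\Omega|\le C$. For $0<\epsilon<1$, the function

$$F(\ell)=E(\ell)-(\Omega-\epsilon)\ell$$

tends to $+\infty$, so it has a minimum at some $\ell_*$. If $\ell_*\le2$, then $F(\ell_*)\ge-C$.

Otherwise, take a state on $[0,\ell_*]$ with energy at most $E(\ell_*)+1$. Minimality of $F(\ell_*)$ gives

$$\langle K_{[0,2]}\rangle\le E(\ell_*)+1-E(\ell_*-2)\le2(\Omega-\epsilon)+1\le C .$$

By Eq. (S5), $F(\ell_*)\le F(2\ell_*)\le2F(\ell_*)+C$. Again $F(\ell_*)\ge-C$. Letting $\epsilon\to0$ proves the lower bound in Lemma 2. The upper bound is superadditivity. ∎

## Localization of an interface

We prove Lemma 3. The Hamiltonian conserves $N_2$, so it suffices to consider a unit vector $\Psi$ of definite composition $\bar x$. If $\bar x$ is not forbidden, Eq. (7) follows from Lemma 2. Suppose that it is forbidden. We will locate one place where the local composition passes through $\bar x$.

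*Choosing the location.* Fix a smooth, even $\kappa\ge0$, supported in $[-\frac12,\frac12]$ and with integral $1$. Extend it with period $2\ell$. For $t\in[0,2\ell]$ and $y\in[0,\ell]$, define

$$\kappa_t(y)=\kappa(y-t)+\kappa(y+t),\qquad X_t=ga_2\sum_j\kappa_t(y_j),$$

where $j$ runs over species 2. We have $\int_0^\ell\kappa_t\,dy=1$. For $\ell\ge b\ge2$, the support of $\kappa_t$ lies in an interval $I_t\subset[0,\ell]$ of length $b$ with integer endpoints, which we choose piecewise constant in $t$.

The average of $X_t$ over $t$ equals $\bar x$ in every configuration. Hence

$$\Phi_t=\int_0^t(X_s-\bar x)\,ds$$

is $2\ell$-periodic. Its gradient is local:

$$\partial_{y_j}\Phi_t=ga_2\,[\kappa(y_j+t)-\kappa(y_j-t)].$$

For $\beta>0$, define

$$p_t=\frac{e^{\beta\Phi_t}}{\int_0^{2\ell}e^{\beta\Phi_s}ds},\qquad\Psi_t=\sqrt{p_t}\,\Psi .$$

Then $\int p_t\,dt=1$. The integral $\int|\partial_{y_j}\sqrt{p_t}|^2dt$ is $\beta^2/4$ times the variance of $\partial_{y_j}\Phi_t$ under $p_t$. Bounding the variance by the second moment, the IMS localization formula [16] gives

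$$\langle\Psi,K\Psi\rangle\ge\int dt\,\big\langle\Psi_t,\big[K-C\beta^2g^2N_{2,I_t}\big]\Psi_t\big\rangle .\tag{S10}$$

Next, $\partial_tp_t=\beta(X_t-\bar x)p_t$. Integration by parts in $t$ gives, in every configuration,

$$\int p_t(X_t-\bar x)^2dt=-\frac1\beta\int p_t\,\partial_tX_t\,dt\le\frac C\beta\int p_t\,gN_{2,I_t}\,dt .\tag{S11}$$

Both error terms involve only the particles in $I_t$.

Combine Eq. (S10) with $\lambda>0$ times Eq. (S11). Apply Lemma 2 to the at most two intervals that remain after removing $I_t$. We obtain

$$\langle\Psi,K\Psi\rangle\ge\Omega\ell-2D+\int dt\,\langle\Psi_t,\mathcal K_t\Psi_t\rangle,\tag{S12}$$

$$\mathcal K_t=K_{I_t}-\Omega b+\lambda(X_t-\bar x)^2-\zeta\,gN_{2,I_t},\qquad\zeta=C(\beta^2g+\lambda/\beta).$$

*The local cost.* Choose the parameters in the following order:

1. Take $b\ge2$ with $b\delta-r_b\ge\Lambda+2$.
2. Set $\lambda=(\Lambda+D+2)/\delta^2$.
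3. Take $\beta$ so large that $\zeta b/a_2\le1$ for all small $g$.

We claim that $\mathcal K_t\ge\Lambda$ for small $g$, uniformly in $\ell$, $t$, $h$ and forbidden $\bar x$.

Suppose not. The operator $\mathcal K_t$ conserves the particle numbers in $I_t$. There is then a sequence $g\to0$ of unit vectors on a box of length $b$, with definite particle numbers and $\langle\mathcal K_t\rangle<\Lambda$. Lemma 1(i) gives

$$gN_{2,I_t}\le C_b+Cg(K_{I_t}+C_b),$$

so $\langle K_{I_t}\rangle$ is bounded. Pass to a subsequence along which Lemma 1(ii) applies, $h\to h_0$, and $\bar x$ converges in $[0,\infty]$. Then $\langle X_t\rangle\to x\in[0,1]$ and $\limsup\zeta gN_{2,I_t}\le1$. There are two cases.

If $\lim|\bar x-x|\ge\delta$, Jensen's inequality and Lemma 2 give

$$\liminf\langle\mathcal K_t\rangle\ge-D+\lambda\delta^2-1=\Lambda+1.$$

If $\lim|\bar x-x|<\delta$, then $\Delta_{h_0}(x)\ge\delta$ because $\bar x$ is forbidden. Lemma 1(ii) and Eq. (6) give

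$$\liminf\langle\mathcal K_t\rangle\ge b\delta-r_b-1\ge\Lambda+1.$$

Both cases contradict $\langle\mathcal K_t\rangle<\Lambda$, so the claim holds. Since $\int\|\Psi_t\|^2dt=1$, Eq. (S12) now gives Eq. (7). ∎
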